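\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{introthm}{Theorem}
\newtheorem{introcoro}[introthm]{Corollary}
\numberwithin{equation}{section}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\He}{\mathcal{H}}
\newcommand*{\Sy}{\mathfrak{S}}
\newcommand*{\la}{\lambda}
\newcommand*{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

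\title{The growth of $R$-polynomials and of structure constants\\ in Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the largest coefficient of a Kazhdan--Lusztig $R$-polynomial of the symmetric group $\Sy_n$ has absolute value $\exp(\Theta(n^{3/2}))$, and that the same holds for the structure constants of the Hecke algebra in its standard basis. This rate is attained at almost every point of the unit circle. The upper bound comes from a decomposition of permutation braids into half twists. For the lower bound we use the Knizhnik--Zamolodchikov equation to construct a vector-valued modular function which vanishes at the cusp to an order proportional to $n^{3/2}$. As a consequence, the HOMFLY polynomial grows faster with the arc index than the Alexander and Jones polynomials.
\end{abstract}

\section{Introduction}

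The Iwahori--Hecke algebra $\He_n$ is a deformation of the group algebra of $\Sy_n$ whose multiplication table consists of integer polynomials in a parameter $q$. In this paper we determine how large these polynomials are.

Two families are of interest. The structure constants $C_{xy}^z(q)$ describe products of standard basis elements and count flags over $\mathbb{F}_q$ in prescribed positions with respect to two given flags. The $R$-polynomials $R_{u,w}(q)$ describe inverses. They are the input of Kazhdan--Lusztig theory \cite{KL}, they count the points of open Richardson varieties \cite{Deo}, and they appear as extreme coefficients of HOMFLY polynomials \cite{GL}.

The defining recursions bound the coefficients of both families by $\exp(O(n^2))$. Counting the terms in Deodhar's formula \cite{Deo} gives nothing better (see Example \ref{Ex:cancel}). In the other direction, Ellenberg, Libedinsky, Plaza, Simental and Williamson \cite{ELPSW} found Bruhat intervals which are hypercubes of dimension $d$ of order $n\log n$. For these $R_{u,w}=(q-1)^d$, which has coefficients of size $\exp(\Theta(n\log n))$. To our knowledge these were the best available bounds. The difficulty is that the coefficients are alternating sums with massive cancellation, so that neither positivity nor counting points over a fixed field detects their size.

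The true order of growth lies strictly between the two bounds (see Theorem \ref{Thm:upper} and Corollary \ref{Coro:coeff}):

\begin{introthm}\label{Thm:intro}
There are constants $0<\kappa<C$ such that, for all large $n$, the largest absolute value of a coefficient of an $R$-polynomial of $\Sy_n$ lies between
$$\exp(\kappa n^{3/2})\quad\text{and}\quad\exp(Cn^{3/2})~.$$
The same holds for the structure constants of $\He_n$.
\end{introthm}

In Section \ref{Sec:twists} we write every standard basis element as a product of half twists, most of which involve few strands. In Section \ref{Sec:upper} we bound the action of a half twist on words in about $2\sqrt n$ letters. The expansion of the standard trace in terms of Schur elements then gives the upper bound.

The lower bound holds pointwise. Call $q=e^{2\pi ic}$, with $0<c<1$, \emph{generic} if $c$ is transcendental and is not a Liouville number. Almost every point of the unit circle is generic. We prove (see Theorem \ref{Thm:lower}):

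\begin{introthm}
For every generic $q$ we have
$$\max_{u,w\in\Sy_n}|R_{u,w}(q)|=\exp(\Theta(n^{3/2}))\quad\text{and}\quad\max_{x,y,z\in\Sy_n}|C_{xy}^z(q)|=\exp(\Theta(n^{3/2}))~,$$
where the constants in the lower bounds depend on $q$.
\end{introthm}

The proof exhibits no large polynomial. In Section \ref{Sec:KZ} we consider multivalued functions of $n$ points in the plane whose monodromy factors through $\He_n$. When $m$ of the points collide, these functions vanish to an order at least proportional to $m^{3/2}$. Gathering the points into three clusters, we obtain a vector-valued modular function. It still vanishes at the cusp to an order proportional to $n^{3/2}$, essentially because $3\cdot 2^{3/2}>3+3^{3/2}$. The maximum principle then forces its monodromy to be large. The principle used in this last step is not new: it is the reason for the lower bound of Knopp and Mason on the weights of vector-valued modular forms \cite{KM}, and it is closely related to the bounds on Lyapunov exponents in \cite{EKMZ}.

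We deduce lower bounds in geometry and in knot theory (see Corollaries \ref{Coro:Betti} and \ref{Coro:Homfly}):

\begin{introcoro}
There is $\kappa>0$ such that for all large $n$ there exist
\begin{enumerate}[label=(\roman*)]
\item an open Richardson variety for $\mathrm{GL}_n$ whose total Betti number is at least $\exp(\kappa n^{3/2})$,
\item a link of arc index at most $2n$ whose HOMFLY polynomial, in the variables $a$ and $q^{1/2}$, has a coefficient of absolute value at least $\exp(\kappa n^{3/2})$.
\end{enumerate}
\end{introcoro}

By contrast, the Alexander and Jones polynomials of a link of arc index $n$ are signed sums of $\exp(O(n\log n))$ monomials \cite{MOS,Big,DW}. No such formula can exist for the HOMFLY polynomial.

\paragraph{Notations.}
Implied constants never depend on $n$. The boxes $(i,j)$ of a Young diagram are numbered from $(0,0)$, with $i$ the row. We also write:
\begin{center}
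\begin{tabular}{p{0.16\textwidth}p{0.74\textwidth}}
$v,\ \xi,\ [h]$ & $q=v^2$, \ $\xi=v-v^{-1}$, \ $[h]=(v^h-v^{-h})/\xi$\\
$\la',\ f^\la$ & conjugate partition, number of standard tableaux\\
$b(\la)$ & $\sum_{(i,j)\in\la}i$\\
$\cont(\la)$ & $\sum_{(i,j)\in\la}(j-i)=b(\la')-b(\la)$
\end{tabular}
\end{center}

\tableofcontents

\section{Preliminaries}

We fix our conventions on Hecke algebras, following \cite{KL,GP}, and introduce the two quantities that we will estimate.

\subsection{Hecke algebras and $R$-polynomials}

The \textbf{Hecke algebra} $\He_n$ is the $\Z[v^{\pm1}]$-algebra generated by $T_1,\dots,T_{n-1}$, subject to the braid relations and to $T_i^2=1+\xi T_i$. It has a basis $(T_w)_{w\in\Sy_n}$, and $T_xT_y=T_{xy}$ whenever $\ell(xy)=\ell(x)+\ell(y)$. The bar involution is the ring automorphism sending $v$ to $v^{-1}$ and $T_w$ to $T_{w^{-1}}^{-1}$.

The \textbf{structure constants} and the \textbf{$R$-polynomials} are defined by
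\begin{equation}\label{Eq:def}
T_xT_y=\sum_z v^{\ell(z)-\ell(x)-\ell(y)}C_{xy}^z(q)\,T_z~,\qquad T_{w^{-1}}^{-1}=\sum_u(-v)^{\ell(u)-\ell(w)}R_{u,w}(q)\,T_u~.
\end{equation}
They belong to $\Z[q]$ and have degree at most $\binom n2$.

\begin{example}\label{Ex:cancel}
One has $R_{u,w}(q)=v^{\ell(w)-\ell(u)}\widetilde R_{u,w}(\xi)$, where $\widetilde R_{u,w}$ has non-negative coefficients and $\widetilde R_{u,w}(1)$ is the number of terms in Deodhar's formula. Applying the character $T_i\mapsto -v^{-1}$ to \eqref{Eq:def} gives $\sum_u v^{-\ell(u)}\widetilde R_{u,w}(\xi)=v^{\ell(w)}$. Take for $v$ the golden ratio, so that $\xi=1$, and for $w$ the longest element $w_0$. Then $\widetilde R_{u,w_0}(1)\geq v^{\binom n2}/n!$ for some $u$. By Theorem \ref{Thm:intro}, almost everything cancels when these terms are expanded in powers of $q$.
\end{example}

\subsection{The trace and the Schur elements}

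The \textbf{standard trace} $\tr$ takes the coefficient of $T_e$. The coefficient of $T_w$ in an element $g$ is $\tr(gT_{w^{-1}})$. Suppose that $v$ is an indeterminate or a non-zero complex number which is not a root of unity. Then $\He_n$ becomes split semisimple, with irreducible characters $\chi_\la$ of degree $f^\la$, and \cite[Chapters 7--10]{GP}
\begin{equation}\label{Eq:schur}
\tr=\sum_{\la\vdash n}\frac{\chi_\la}{s_\la}~,\qquad s_\la=v^{\cont(\la)}\prod_{\square\in\la}[h(\square)]~,
\end{equation}
where $h(\square)$ is the hook length. The $s_\la$ are the \textbf{Schur elements}. By the $q$-hook formula, $[n]!/s_\la$ is a Laurent polynomial with non-negative coefficients of sum $f^\la$. The central element $T_{w_0}^2$ acts in the representation $\la$ by the scalar $v^{2\cont(\la)}$.

\subsection{Norms}

Specialize $v$ to a point of the unit circle. For $g=\sum a_wT_w$ put $|g|=\sum|a_w|$, and let $\|g\|$ be the operator norm of left multiplication by $g$ with respect to $|\cdot|$. Define
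\begin{equation}
K_v(n)=\max_x\|T_x\|=\max_{x,y}\sum_z|C_{xy}^z(q)|~,\qquad L_v(n)=\max_w|T_w^{-1}|=\max_w\sum_u|R_{u,w}(q)|~.
\end{equation}
Both are at least $1$ and non-decreasing in $n$. Note that $\|g\|\leq K_v(n)|g|$ and $|\chi_\la(g)|\leq f^\la\|g\|$.

An interval $I\subset\{1,\dots,n\}$ defines a parabolic subalgebra $\He_I\cong\He_{|I|}$. As a left $\He_I$-module, $\He_n$ is an isometric direct sum of copies of $\He_I$, so $\|g\|$ has the same value in both algebras for $g\in\He_I$. The basis element of the longest permutation of $I$ is the \textbf{half twist} $\Delta_I$.

\begin{lemma}\label{Lem:half}
We have $\|\Delta_I\|=\|\Delta_I^{-1}\|=L_v(|I|)$.
\end{lemma}

\begin{proof}
We may assume $\Delta_I=T_{w_0}$. The identity $T_{w_0}^{-1}T_y=T_{y^{-1}w_0}^{-1}$ gives the second equality. Write $T_{y^{-1}}^{-1}=\sum_z r_zT_z$. The bar involution gives $T_y=\sum_z\bar r_zT_{z^{-1}}^{-1}$, hence $T_{w_0}T_y=\sum_z\bar r_zT_{w_0z}$. Since $|\bar r_z|=|r_z|$ on the unit circle, the first equality follows.
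\end{proof}

\section{Half twists and block transpositions}\label{Sec:twists}

A \textbf{block transposition} $\sigma$ exchanges two adjacent intervals $I'$ and $I''$ and is increasing on each of them. With $I=I'\cup I''$, additivity of lengths gives
\begin{equation}\label{Eq:block}
T_\sigma=\Delta_I\,\Delta_{I'}^{-1}\Delta_{I''}^{-1}~.
\end{equation}
In this section we decompose an arbitrary permutation into block transpositions, and we bound the powers of $T_\sigma$.

\subsection{Decomposition of permutation braids}

A \emph{shuffle} of an interval is a permutation which is increasing on an initial subinterval and on its complement. The following is the merge sort procedure used for sorting by length-weighted reversals \cite{PS}.

\begin{prop}\label{Prop:sort}
Let $n$ be a power of $2$. Every $T_w\in\He_n$ is a product of elements $\Delta_I^{\pm1}$, to which one can assign levels $0\leq j<\log_2n$ in such a way that there are at most $3(j+1)2^j$ factors of level $j$, all with $|I|\leq n/2^j$.
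\end{prop}

\begin{proof}
We have $T_w=T_dT_{w'}T_{w''}$, where $w'$ and $w''$ permute the two halves and $d$ is a shuffle. Iterating, we write $T_w$ as a product of shuffles, of which $2^j$ have size $n/2^j$.

Consider a shuffle $d$ of even size, with initial part $A_1A_2$ and final part $B_1B_2$, where $A_1$ and $B_1$ are the points sent to the first half. Let $\sigma$ exchange $A_2$ and $B_1$. Then $d=d_1d_2\sigma$, where $d_1$ and $d_2$ are shuffles of the two halves. All pairs in $A_2\times B_1$ are inversions of $d$ and no pair in $A_1\times B_2$ is. So the lengths add and $T_d=T_{d_1}T_{d_2}T_\sigma$.

Apply this repeatedly, starting from the largest size. The number $N_j$ of shuffles of size $n/2^j$ which have to be treated satisfies $N_j=2N_{j-1}+2^j$ and $N_0=1$, so $N_j=(j+1)2^j$. Each of them leaves one block transposition, and we conclude by \eqref{Eq:block}.
\end{proof}

Together with Lemma \ref{Lem:half} this gives, for $n$ a power of $2$,
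\begin{equation}\label{Eq:KfromL}
\log K_v(n)\leq\sum_{j<\log_2n}3(j+1)2^j\log L_v(n/2^j)~.
\end{equation}
We will use the numbers $\eta_J=\sum_{j\geq J}3(j+1)2^{-j/2}$, which are finite and tend to $0$.

\subsection{Powers of a block transposition}

The square of a block transposition is a product of central elements of parabolic subalgebras. These can be expanded by means of the Schur elements, as in \cite[Chapter 7]{GP} or \cite[Section 6]{FTT}.

\begin{prop}\label{Prop:powers}
Let $v$ be a point of the unit circle which is not a root of unity, and let $0<\eps\leq 1$ be such that $|[h]|\geq\eps$ for $1\leq h\leq n$. If $\sigma\in\Sy_n$ exchanges two adjacent intervals of the same size, then
$$\|T_\sigma^k\|\leq n!^6\,\eps^{-3n}\,K_v(n)^7\qquad\text{for all }k\in\Z~.$$
\end{prop}

\begin{proof}
Put $K=K_v(n)$. By \eqref{Eq:schur}, for any interval $I$ the coefficient of $T_w$ in $\Delta_I^{2k}$ is
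$$\sum_{\nu\vdash|I|}v^{2k\cont(\nu)}\,\frac{\chi_\nu(T_{w^{-1}})}{s_\nu}~.$$
Its absolute value is at most $n!\,\eps^{-n}K$. Hence $\|\Delta_I^{2k}\|\leq n!^2\eps^{-n}K^2$ for all $k$.

In \eqref{Eq:block}, conjugation by $\Delta_I$ exchanges $\Delta_{I'}$ and $\Delta_{I''}$. Therefore $T_\sigma^{2k}=\Delta_I^{2k}\Delta_{I'}^{-2k}\Delta_{I''}^{-2k}$. An odd power costs one more factor $\|T_\sigma\|\leq K$.
\end{proof}

\section{The upper bound}\label{Sec:upper}

Throughout this section $|v|=1$. We first bound the half twists on a module which is much smaller than the regular one, but still contains every irreducible representation.

\subsection{Modules of words}

Fix $\theta_1,\dots,\theta_N\in\{v,-v^{-1}\}$. Let $M$ be the vector space whose basis consists of the words $\omega=\omega_1\cdots\omega_n$ in the letters $1,\dots,N$, with the corresponding $\ell^1$-norm. Writing $s_i\omega$ for $\omega$ with the positions $i$ and $i+1$ exchanged, we let $\He_n$ act by
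\begin{equation}\label{Eq:action}
T_i\,\omega=\begin{cases}
s_i\omega&\text{if }\omega_i<\omega_{i+1},\\
s_i\omega+\xi\,\omega&\text{if }\omega_i>\omega_{i+1},\\
\theta_{\omega_i}\,\omega&\text{if }\omega_i=\omega_{i+1}.
\end{cases}
\end{equation}
The words of content $\alpha=(\alpha_1,\dots,\alpha_N)$ span a submodule $M(\alpha,\theta)$. It is induced from the character of the parabolic subalgebra of type $\alpha$ which takes the value $\theta_a$ on the generators of the $a$-th block. Its basis consists of the $T_d\,m$, where $m=1^{\alpha_1}\cdots N^{\alpha_N}$ and $d$ runs over the minimal representatives of $\Sy_n/\Sy_\alpha$.

For every $y\in\Sy_n$, the vector $T_y\,m$ is a word multiplied by a scalar of modulus one. Hence the operator norm $\|g\|_M$ on $M$ satisfies
\begin{equation}\label{Eq:compare}
\|g\|_M\leq\|g\|~.
\end{equation}

\paragraph{Two letters.}
The cancellation that we need takes place in the next lemma. It is a variant of the factorization of $q$-rook numbers \cite{GR}; compare also Brenti's product formula for maximal parabolic $R$-polynomials \cite{Bre}.

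\begin{lemma}\label{Lem:two}
Let $d$ be a shuffle with parts of sizes $a$ and $b$. Then the vector $T_d(2^a1^b)$ has norm at most $3^{a+b}$.
\end{lemma}

\begin{proof}
Write $d(i)=i+l_i$ for $i\leq a$, so that $l_1\leq\dots\leq l_a$. In the braid $T_d$ the left strands $a,a-1,\dots,1$ move one after the other, and strand $i$ crosses the right strands $1,\dots,l_i$. We call $l_i$ its reach. By \eqref{Eq:action}, at each crossing the letters follow the strands, with one further possibility: a left strand carrying $2$ and a right strand carrying $1$ may exchange their letters, with weight $\xi$. Thus each strand takes part in at most one exchange, and the final word determines which strands do.

Fix a final word. Let $J$ be the set of right strands which exchange and put $k=|J|$. Let $r_1\geq\dots\geq r_k$ be the reaches of the left strands which exchange, in the order in which they move. The contributions to our word correspond to the orderings $(j_1,\dots,j_k)$ of $J$ with $j_t\leq r_t$ for all $t$.

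Consider a left strand of reach $l$ which does not exchange and moves after exactly $t$ exchanges. Since $j_{t+1},\dots,j_k\leq l$, its weight is $\theta_2$ to the power $|J\cap[1,l]|-(k-t)$. This does not depend on the ordering. Now let $\iota_t$ be the number of $s>t$ with $j_s<j_t$. The $t$-th exchanging strand has weight
$$\xi\cdot\theta_2^{\,|J\cap[1,j_t)|-\iota_t}\cdot\theta_1^{\,|[1,r_t]\setminus J|-|[1,j_t]\setminus J|+(k-t-\iota_t)}~.$$
In the product over $t$, only $\inv=\sum\iota_t$ depends on the ordering. So, up to a factor of modulus one, the coefficient of our word is $\xi^k\sum\zeta^{\inv}$, where $\zeta=(\theta_1\theta_2)^{-1}\in\{v^2,v^{-2},-1\}$.

Choose $j_k,j_{k-1},\dots,j_1$ in this order. Then $j_t$ can be any of the $h_t$ smallest among the $t$ remaining elements, where $h_t=|J\cap[1,r_t]|-(k-t)$ does not depend on the previous choices. Choosing the $p$-th smallest creates $t-p$ inversions. Hence the coefficient vanishes if some $h_t\leq0$, and otherwise has modulus
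$$\prod_{t=1}^k\left|\xi\,(1+\zeta+\dots+\zeta^{h_t-1})\right|~.$$
Each factor is at most $2$: it equals $|1-\zeta^{h_t}|$ if $\zeta=v^{\pm2}$, and it is $0$ or $|\xi|$ if $\zeta=-1$. Since $k\leq(a+b)/2$ and there are at most $2^{a+b}$ words, the norm is at most $2^{3(a+b)/2}\leq3^{a+b}$.
\end{proof}

\paragraph{Several letters.}
We now sort the letters two at a time.

\begin{prop}\label{Prop:words}
For every interval $I$ we have $\|\Delta_I^{\pm1}\|_M\leq3^{N|I|}$.
\end{prop}

\begin{proof}
Since $\Delta_I$ only changes the letters in the positions $I$, we may assume $\Delta_I=T_{w_0}$. The elements $T_i^{-1}$ act by the rule \eqref{Eq:action} with $v$ inverted and the alphabet reversed, so it suffices to treat $T_{w_0}$ itself on one summand $M(\alpha,\theta)$.

Let $(\alpha',\theta')$ be obtained by exchanging the indices $a$ and $a+1$, and let $m'$ generate $M(\alpha',\theta')$. Let $\sigma$ be the block transposition exchanging the blocks $a$ and $a+1$ of $m$. By the universal property of induction, $m'\mapsto T_\sigma m$ defines a module map $\varphi:M(\alpha',\theta')\to M(\alpha,\theta)$. We claim that
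\begin{equation}\label{Eq:phi}
\|\varphi\|\leq3^{\alpha_a+\alpha_{a+1}}~.
\end{equation}
Indeed, a basis vector of the source is $T_{d_1}T_{d_2}m'$, where $d_2$ is a shuffle of the two blocks and $d_1$ is a minimal coset representative for the composition in which they are merged. Lemma \ref{Lem:two} bounds $T_{d_2}T_\sigma m$. Each word occurring in this vector is $T_{d_3}m$ for a shuffle $d_3$ of the two blocks, and $T_{d_1}$ sends it to the single word $T_{d_1d_3}m$. This proves \eqref{Eq:phi}.

Compose $\binom N2$ such maps so that every pair of blocks is exchanged exactly once. We get a module map $\varphi_0$ from the module of the reversed data, with generator $m^{\mathrm{rev}}$, to $M(\alpha,\theta)$. Its norm is at most $3^{(N-1)n}$, and it sends $m^{\mathrm{rev}}$ to the word $N^{\alpha_N}\cdots1^{\alpha_1}$. This word equals $T_{w_0}m$ up to a factor of modulus one. Up to the same factor,
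$$T_{w_0}T_d\,m=T_{w_0dw_0}T_{w_0}\,m=\varphi_0(T_{w_0dw_0}\,m^{\mathrm{rev}})~.$$
If $d$ is a minimal coset representative for $\alpha$, then $w_0dw_0$ is one for the reversed composition. So the argument of $\varphi_0$ is a single word, which concludes the proof.
\end{proof}

\subsection{From words to the regular representation}

\begin{thm}\label{Thm:upper}
There is a constant $C$ such that $L_v(n)$ and $K_v(n)$ are at most $\exp(Cn^{3/2})$ for all $n$ and all $v$ on the unit circle.
\end{thm}

\begin{proof}
By monotonicity we may assume that $n$ is a power of $2$. By \eqref{Eq:KfromL} and the finiteness of $\eta_0$, it is enough to bound $L(n)=\sup_vL_v(n)$. Fix $J\geq1$ with $\eta_J\leq1/4$.

Take $\lfloor\sqrt n\rfloor$ letters with $\theta_a=v$ and as many with $\theta_a=-v^{-1}$. The Durfee square of a partition $\la\vdash n$ has side at most $\sqrt n$, so $\la$ can be built by adding at most $\sqrt n$ rows and then at most $\sqrt n$ columns. By the Pieri rules, every irreducible representation occurs in $M$ when $v$ is transcendental. (This is the easy part of the hook theorem of \cite{BR}.)

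Let $g=T_xT_y^{-1}$ and decompose both factors by Proposition \ref{Prop:sort}. We use Proposition \ref{Prop:words} for the levels $j<J$, and \eqref{Eq:compare} with Lemma \ref{Lem:half} for the other levels. This gives $\|g\|_M\leq X$, where
$$\log X=O(n^{3/2})+2\sum_{J\leq j<\log_2n}3(j+1)2^j\log L(n/2^j)~.$$
For transcendental $v$ it follows that $|\chi_\la(g)|\leq f^\la X$ for all $\la$. By \eqref{Eq:schur}, the Laurent polynomial $F=[n]!\tr(g)$ satisfies
$$|F(v)|\leq\sum_\la(f^\la)^2X=n!\,X~.$$
By continuity this holds on the whole circle, so the coefficients of $F$ are at most $n!\,X$.

Now $\tr(g)$ is obtained from $\xi^nF$ by exact division by $v^h-v^{-h}$ for $h=1,\dots,n$. In such a division each coefficient of the quotient is, up to sign, a partial sum of coefficients of the dividend. All the polynomials involved have exponents $O(n^2)$, so each division multiplies the largest coefficient by $O(n^2)$. Hence $|\tr(g)|\leq\exp(O(n\log n))X$ on the circle.

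The numbers $\tr(T_xT_y^{-1})$ are the coefficients of $T_y^{-1}$. Therefore there is a constant $C_0$ such that
$$\log L(n)\leq C_0n^{3/2}+2\sum_{J\leq j<\log_2n}3(j+1)2^j\log L(n/2^j)~.$$
Since $2\eta_J\leq1/2$ and $L(1)=1$, induction gives $\log L(n)\leq2C_0n^{3/2}$.
\end{proof}

\section{Modular functions from the Knizhnik--Zamolodchikov equation}\label{Sec:KZ}

In this section $c\in(0,1)$ is transcendental and $v=e^{\pi ic}$. For a partition $\nu$ and an integer $m$ we put
\begin{equation}
E(\nu)=b(\nu)+c\cont(\nu)=(1-c)\,b(\nu)+c\,b(\nu')~,\qquad e(m)=\min_{\nu\vdash m}E(\nu)~.
\end{equation}
We divide $\{1,\dots,3m\}$ into three consecutive intervals of size $m$, called \emph{clusters}.

\begin{definition}\label{Def:assembled}
A partition $\la\vdash3m$ is \textbf{assembled from} $\mu\vdash m$ if its diagram can be filled with $1,\dots,3m$ so that, for each cluster, the non-zero numbers of its entries in the different columns are the column lengths of $\mu$, in some order. In this case we set
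\begin{equation}\label{Eq:rho}
\rho(\la,\mu)=e(2m)+e(m)-2E(\mu)-\tfrac13E(\la)~.
\end{equation}
\end{definition}

Our goal is the following inequality.

\begin{thm}\label{Thm:monodromy}
Let $\la$ be assembled from $\mu$ and suppose $\rho=\rho(\la,\mu)>0$. Let $\sigma\in\Sy_{3m}$ be the block transposition of the first two clusters. Then
$$K_v(3m)\cdot\sup_{k\in\Z}\|T_\sigma^k\|\geq e^{\pi\rho/2}~.$$
\end{thm}

\subsection{Scalar solutions}

Let $\la\vdash n$. To a filling of $\la$ with $1,\dots,n$ one associates its \emph{Specht polynomial}, the product of the Vandermonde determinants of its columns. These polynomials are translation invariant and homogeneous of degree $b(\la)$. They span a copy $V\subset\C[x_1,\dots,x_n]$ of the irreducible representation $\la$ of $\Sy_n$. We need two classical facts about a representation $\nu$ of $\Sy_m$ (see \cite[Chapter 5]{GP} and \cite[I.7]{Mac}): it does not occur in $\C[x_1,\dots,x_m]$ in degree less than $b(\nu)$, and the sum of all transpositions acts on it by $\cont(\nu)$.

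Let $X_n\subset\C^n$ be the set of points with distinct coordinates and $\widetilde X_n$ its universal cover. The \textbf{Knizhnik--Zamolodchikov equation} for $\psi:\widetilde X_n\to V$ is the integrable system
\begin{equation}\label{Eq:KZ}
d\psi=c\sum_{i<j}(i\,j)\,\psi\;d\log(x_i-x_j)~.
\end{equation}
The braid group $B_n=\pi_1(X_n/\Sy_n)$ acts on $\widetilde X_n$, and on the space of solutions by $(\beta\psi)(x)=\bar\beta\,\psi(\beta^{-1}x)$, where $\bar\beta\in\Sy_n$ is the image of $\beta$. With the appropriate orientation, the standard generators satisfy $(T_i-v)(T_i+v^{-1})=0$ (see \cite[Section 4]{BMR}). So the solutions form an $\He_n$-module.

The value $\psi(x)$ is a polynomial, and we evaluate it at the point $x$ itself:
\begin{equation}
f_\psi(x)=\psi(x)(x)~.
\end{equation}
This is a variant of the passage to scalar equations due to Cherednik and Matsuo \cite{Che,Mat}. The function $f_\psi$ is holomorphic on $\widetilde X_n$ and translation invariant. Since $\sum x_i\partial_i\psi=c\cont(\la)\psi$, it is homogeneous of degree $E(\la)$. Finally $f_{\beta\psi}(x)=f_\psi(\beta^{-1}x)$.

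\subsection{Collisions}

Let $p\in\C^n$ be a point whose coordinates coincide in groups of sizes $m_1,\dots,m_r$. Let $\Sy_p\cong\prod\Sy_{m_a}$ be its stabilizer and $\Omega_p$ the sum of the transpositions in $\Sy_p$. The operator $\Omega_p$ is diagonalizable on $V$ with integer eigenvalues. We write $u_j$ for the component of $u\in V$ with eigenvalue $j$. A direction $y\in\C^n$ is \emph{admissible} if $p+\eps y\in X_n$ for all small $\eps\neq0$.

\begin{lemma}\label{Lem:collision}
There are linear maps $Q_l$, for $l\geq0$, from $V$ to the homogeneous polynomials of degree $l$ in $y$, such that $\sum_lQ_l$ converges near $y=0$ and the following holds.
\begin{enumerate}[label=(\roman*)]
\item Fix an admissible $y$ and a lift of $\log\eps\mapsto p+\eps y$ to $\widetilde X_n$. There is a linear bijection $\psi\mapsto u$ from the solutions to $V$, depending continuously on $y$, such that
\begin{equation}\label{Eq:expansion}
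f_\psi(p+\eps y)=\sum_{j}\eps^{cj}\sum_{l\geq0}\eps^{l}\,Q_l(u_j)(y)~.
\end{equation}
The inner series converge on every disc around $0$ on which $p+\eps y\in X_n$ for $\eps\neq0$.
\item We have $Q_l(u_j)=0$ unless $l+cj\geq e(m_1)+\dots+e(m_r)$.
\item If $p\in\Q^n$, then $Q_l$ is a rational function of $c$ defined over $\Q$. It is regular at $c=0$, where $Q_l(u)$ becomes the part of degree $l$ of $u(p+y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along $x=p+\eps y$, equation \eqref{Eq:KZ} reads $\eps\partial_\eps\psi=c\,(\Omega_p+A(\eps y))\psi$, where
$$A(y)=\sum_{i<j,\ p_i\neq p_j}\frac{y_i-y_j}{p_i-p_j+y_i-y_j}\,(i\,j)=\sum_{l\geq1}A_l(y)$$
and $A_l$ is homogeneous of degree $l$. Define $G_0=1$ and
\begin{equation}\label{Eq:gauge}
(l-c\ad\Omega_p)\,G_l=c\sum_{i=1}^lA_i\,G_{l-i}\qquad(l\geq1)~.
\end{equation}
Since $c$ is irrational, the operators on the left are invertible, with inverses bounded in $l$. Hence $G_l(y)$ is a homogeneous polynomial of degree $l$, and $G=\sum G_l$ converges near $0$ by the method of majorants. The solutions along the ray are exactly the functions $G(\eps y)\,\eps^{c\Omega_p}u$ with $u\in V$. The vector $u$ is recovered from the value of $\psi$ at one small $\eps$, so it is continuous in $y$. The function $G(\eps y)$ extends holomorphically up to the nearest non-zero singularity of the equation. Let $Q_l(u)(y)$ be the part of degree $l$ of $(G(y)u)(p+y)$. This gives (i), and (iii) is immediate from \eqref{Eq:gauge}.

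For $w\in\Sy_p$ we have $A(wy)=wA(y)w^{-1}$, and $w$ commutes with $\Omega_p$. So $G(wy)=wG(y)w^{-1}$, and $Q_l$ is $\Sy_p$-equivariant. If it is non-zero on the isotypic component of type $(\nu^1,\dots,\nu^r)$, then $l\geq\sum b(\nu^a)$. On this component $j=\sum\cont(\nu^a)$. Hence $l+cj\geq\sum E(\nu^a)\geq\sum e(m_a)$, which is (ii).
\end{proof}

\subsection{Three clusters}

From now on $n=3m$ and $\la$ is assembled from $\mu$. Fix rational numbers $-1<t_1<\dots<t_m<1$ and put $t=(t_1,\dots,t_m)$. For $z\in X_3$ and $0<|\eps|<\frac12\min_{a\neq b}|z_a-z_b|$, the point
$$x(z,\eps)=(z_1+\eps t,\ z_2+\eps t,\ z_3+\eps t)$$
lies in $X_n$. We lift this map to the universal covers, starting from real increasing $z$ and small positive $\eps$. The lift intertwines the action of $\beta\in B_3$ on $z\in\widetilde X_3$, at fixed $\log\eps$, with the action of the cabled braid $\hat\beta\in B_n$.

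By \eqref{Eq:expansion}, $f_\psi(x(z,\eps))$ is a series in the powers $\eps^{l+cj}$. The exponents are pairwise distinct because $c$ is irrational. We define
\begin{equation}
g_\psi(z)=\text{the coefficient of }\eps^{3E(\mu)}\text{ in }f_\psi(x(z,\eps))~.
\end{equation}
This is the term with $l=l_0=3b(\mu)$ and $j=j_0=3\cont(\mu)$.

This coefficient can be extracted by a fixed procedure. Only finitely many $j$ occur, and the numbers $e^{2\pi icj}$ are distinct. So a fixed polynomial in the monodromy $\eps\mapsto e^{2\pi i}\eps$ isolates the series with $j=j_0$, and Cauchy's formula then gives its $l_0$-th coefficient. In particular $g_\psi$ is holomorphic on $\widetilde X_3$. It is linear in $\psi$, translation invariant and homogeneous of degree
$$D=E(\la)-3E(\mu)~,$$
and it satisfies $g_{\hat\beta\psi}(z)=g_\psi(\beta^{-1}z)$.

\begin{lemma}\label{Lem:nonzero}
There is a solution $\psi$ with $g_\psi\neq0$.
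\end{lemma}

\begin{proof}
Take $z=(0,1,2)$, so that $p=(0^m,1^m,2^m)$, and take the direction $y_0=(t,t,t)$. Let $u$ be the Specht polynomial of the filling in Definition \ref{Def:assembled}. A factor $x_i-x_j$ of $u$ vanishes at $p$ exactly when $i$ and $j$ lie in the same cluster. So the part of degree $l_0$ of $u(p+y)$ is a non-zero multiple of a product of three Specht polynomials of shape $\mu$, one for each cluster. This product does not vanish at $y_0$, and it is an eigenvector of $\Omega_p$ with eigenvalue $j_0$.

By Lemma \ref{Lem:collision}(iii) and equivariance, $Q_{l_0}(u_{j_0})(y_0)$ is an element of $\Q(c)$ which is non-zero at $c=0$. It is therefore non-zero at our transcendental $c$. By Lemma \ref{Lem:collision}(i) it equals $g_\psi(z)$ for some $\psi$.
\end{proof}

\begin{lemma}\label{Lem:cusp}
As $\delta\to0$ with bounded argument, we have
$$g_\psi(0,\delta,1)=O\left(|\delta|^{\,e(2m)+e(m)-3E(\mu)}\right)~.$$
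\end{lemma}

\begin{proof}
Put $\eps=\delta\eta$. Then $x((0,\delta,1),\delta\eta)=p+\delta\,y(\eta)$, where
$$p=(0^{2m},1^m)~,\qquad y(\eta)=(\eta t,\ 1+\eta t,\ \eta t)~.$$
The direction $y(\eta)$ is admissible for $0<|\eta|<1/2$. For fixed small $\delta$, the coefficient of $\eta^{3E(\mu)}$ in $f_\psi(p+\delta y(\eta))$ is $\delta^{3E(\mu)}g_\psi(0,\delta,1)$. The extraction procedure bounds it by a constant times the maximum of $|f_\psi(p+\delta y(\eta))|$ over the $\eta$ with $|\eta|=1/4$ and argument in a fixed compact interval. The constant does not depend on $\delta$.

Now apply Lemma \ref{Lem:collision}(i) and (ii) at the point $p$, with $\delta$ as the small parameter. They show that $f_\psi(p+\delta y(\eta))=O(|\delta|^{e(2m)+e(m)})$, uniformly for these $\eta$.
\end{proof}

\subsection{Growth of the monodromy}

The next lemma is a quantitative form of the principle from \cite{KM} mentioned in the introduction.

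\begin{lemma}\label{Lem:growth}
Let $U$ be a finite-dimensional normed space and $u\mapsto\Phi_u$ a non-zero linear map from $U$ to the holomorphic functions on the upper half-plane. Suppose that $A,S\in\mathrm{GL}(U)$ satisfy
$$|\Phi_{Au}(\tau)|=|\Phi_u(\tau+1)|~,\qquad|\Phi_{Su}(\tau)|=|\Phi_u(-1/\tau)|~.$$
Suppose also that $\Phi_u(\tau)=O(e^{-\pi\rho\im\tau})$ as $\im\tau\to\infty$ with $|\re\tau|\leq1/2$, where $\rho>0$. Then $\|S\|\cdot\sup_{k\in\Z}\|A^k\|\geq e^{\pi\rho/2}$.
\end{lemma}

\begin{proof}
We may assume that $B=\sup\|A^k\|$ is finite. Then $e^{-\pi i\rho\tau}\Phi_u(\tau)$ is bounded on the half-plane $\im\tau\geq1/2$, uniformly for $\|u\|\leq1$. Let $\Lambda$ be the supremum of $|\Phi_u(\tau)|$ over $\|u\|\leq1$ and $\im\tau\geq1$. We have $0<\Lambda<\infty$.

If $\im\tau=1/2$, write $\tau=\tau'+k$ with $k\in\Z$ and $|\re\tau'|\leq1/2$. Then $\im(-1/\tau')\geq1$, so for $\|u\|\leq1$
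$$|\Phi_u(\tau)|=|\Phi_{SA^ku}(-1/\tau')|\leq\|S\|B\Lambda~.$$
A bounded holomorphic function on a closed half-plane is bounded by its supremum on the boundary line. Applied to $e^{-\pi i\rho\tau}\Phi_u(\tau)$, this gives $\Lambda\leq e^{-\pi\rho/2}\|S\|B\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:monodromy}]
Choose $\psi$ as in Lemma \ref{Lem:nonzero}, and let $U$ be the specialized algebra $\He_n$ with the norm $|\cdot|$. For $u\in U$ put
$$\Phi_u(z)=g_{u\psi}(z)\,\big((z_1-z_2)(z_1-z_3)(z_2-z_3)\big)^{-D/3}~,$$
with a fixed branch of the power on $\widetilde X_3$. This function is translation invariant and homogeneous of degree $0$. So it is a function on the universal cover of $\{(0,\delta,1)\mid\delta\neq0,1\}$. We identify this cover with the upper half-plane by the elliptic modular function $\delta=\delta(\tau)=16e^{\pi i\tau}+\cdots$.

Under this identification the generator $\beta_1$ of $B_3$ acts by $\tau\mapsto\tau\pm1$, and $\beta_1\beta_2\beta_1$ acts by $\tau\mapsto-1/\tau$. Their cablings are the positive permutation braids $T_\sigma$ and $T_w$, where $w$ reverses the order of the three clusters. Since $D$ is real, the modulus of the second factor of $\Phi_u$ is invariant under $B_3$. Hence left multiplication by $T_\sigma^{\pm1}$ (for the appropriate sign) and by $T_w$ provide operators $A$ and $S$ as in Lemma \ref{Lem:growth}.

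By Lemma \ref{Lem:cusp}, $\Phi_u$ vanishes at $\delta=0$ to order at least
$$e(2m)+e(m)-3E(\mu)-D/3=\rho~.$$
Since $\Phi_1\neq0$ and $\|T_w\|\leq K_v(3m)$, Lemma \ref{Lem:growth} gives the result.
\end{proof}

\section{The lower bound and its consequences}

It remains to apply Theorem \ref{Thm:monodromy} to partitions for which $\rho$ is large. They are constructed in Appendix \ref{App:partitions}.

\subsection{Values and coefficients}

\begin{thm}\label{Thm:lower}
Let $q$ be generic. There is $\kappa>0$ such that, for all large $n$, both $\max|C_{xy}^z(q)|$ and $\max|R_{u,w}(q)|$ over $\Sy_n$ are at least $\exp(\kappa n^{3/2})$.
\end{thm}

\begin{proof}
Write $q=e^{2\pi ic}$ and $v=e^{\pi ic}$. Since $\log n!=o(n^{3/2})$, it suffices to prove the bound for $K_v(n)$ and $L_v(n)$. As $c$ is not a Liouville number, there is $\gamma>0$ such that $|[h]|\geq(2n)^{-\gamma}$ for $1\leq h\leq n$. Proposition \ref{Prop:powers} and Theorem \ref{Thm:monodromy} then give, for $n=3m$,
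$$8\log K_v(n)\geq\tfrac\pi2\,\rho(\la,\mu)-O(n\log n)~.$$
By Proposition \ref{Prop:partitions}, $\rho(\la,\mu)$ can be taken at least a positive constant times $n^{3/2}$, along a sequence of values of $n$ whose successive ratios tend to $1$. By monotonicity there is $\kappa_1>0$ with $\log K_v(n)\geq\kappa_1n^{3/2}$ for all large $n$.

Let $C$ be the constant of Theorem \ref{Thm:upper} and choose $J$ with $C\eta_J\leq\kappa_1/2$. For $n$ a large power of $2$, inequality \eqref{Eq:KfromL} gives
$$\kappa_1n^{3/2}\leq\Big(\sum_{j<J}3(j+1)2^j\Big)\log L_v(n)+\tfrac12\kappa_1n^{3/2}~.$$
This is the required bound on $L_v(n)$, and it extends to all large $n$ by monotonicity.
\end{proof}

\begin{coro}\label{Coro:coeff}
The largest absolute value of a coefficient of an $R$-polynomial of $\Sy_n$ is $\exp(\Theta(n^{3/2}))$. The same holds for the structure constants.
\end{coro}

\begin{proof}
For a polynomial of degree at most $\binom n2$, the largest coefficient and the maximum on the unit circle differ by a factor at most $\binom n2+1$. Apply Theorem \ref{Thm:upper}, and Theorem \ref{Thm:lower} for one generic $q$.
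\end{proof}

\subsection{Richardson varieties and links}

The open Richardson variety of a pair $u\leq w$ is the intersection of the Schubert cell of $w$ with the opposite Schubert cell of $u$ in the flag variety of $\mathrm{GL}_n$.

\begin{coro}\label{Coro:Betti}
There is $\kappa>0$ such that, for all large $n$, some complex open Richardson variety for $\mathrm{GL}_n$ has total Betti number at least $\exp(\kappa n^{3/2})$.
\end{coro}

\begin{proof}
The variety is smooth and has $R_{u,w}(q)$ points over $\mathbb{F}_q$ \cite{KL,Deo}. By Katz's theorem \cite[Appendix]{HRV}, the coefficient of $q^k$ in such a counting polynomial is the Euler characteristic of the weight $2k$ part of the compactly supported cohomology. By Poincar\'e duality, its absolute value is at most the total Betti number.
\end{proof}

We normalize the HOMFLY polynomial by $aP_+-a^{-1}P_-=\xi P_0$ and $P(\text{unknot})=1$. For a link with $r$ components, $\xi^{r-1}P$ belongs to $\Z[a^{\pm1},v^{\pm1}]$. By the coefficients of $P$ we mean those of this Laurent polynomial.

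\begin{coro}\label{Coro:Homfly}
There is $\kappa>0$ such that, for all large $n$, the HOMFLY polynomial of some link of arc index at most $2n$ has a coefficient of absolute value at least $\exp(\kappa n^{3/2})$.
\end{coro}

\begin{proof}
Let $\beta=T_xT_y^{-1}$, seen as a braid of exponent sum $\epsilon$. The weight formula for the Ocneanu trace \cite[Section 5]{Jon} states that the HOMFLY polynomial of its closure satisfies
$$a^{\epsilon}\,\xi^{n-1}(a-a^{-1})\,P=\sum_{\la\vdash n}\chi_\la(\beta)\prod_{\square=(i,j)\in\la}\frac{av^{j-i}-a^{-1}v^{i-j}}{[h(\square)]}~.$$
By \eqref{Eq:schur}, the coefficient of $a^{-n}$ on the right is $(-1)^n\tr(\beta)$. Up to a signed power of $v$, every $R$-polynomial is of the form $\tr(\beta)$; this is the relation used in \cite{GL}. So for a suitable $\beta$, some coefficient of $P$ is at least $2^{-n}$ times the largest coefficient of an $R$-polynomial.

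It remains to bound the arc index. A permutation braid can be drawn with each strand consisting of one horizontal and one vertical segment, the vertical segments passing over. The sign of the crossings is determined by whether the strands enter horizontally or vertically. Draw the closed braid around a rectangle, with $T_x$ and $T_y^{-1}$ at two consecutive corners and no crossings at the other two. This is a grid diagram with $2n$ vertical segments.
\end{proof}

\section{Perspectives}

We mention some questions which our methods leave open.

\paragraph{The constant.}
We do not know whether $n^{-3/2}\log K_v(n)$ converges, nor how its limit would depend on $v$. The constants in our two bounds are far apart.

\paragraph{Explicit and typical examples.}
The lower bound is not constructive. It would be interesting to find explicit pairs $(u,w)$ attaining it, and to decide whether a random comparable pair does.

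\paragraph{Other types and other links.}
The lower bound passes to the Weyl groups of types $B_n$ and $D_n$, which contain $\Sy_n$ as a parabolic subgroup. We have not proved a matching upper bound for them, nor for the HOMFLY polynomial of an arbitrary link of arc index $n$.

\appendix

\section{Choice of the partitions}\label{App:partitions}

We keep the notation of Section \ref{Sec:KZ}. The diagrams which minimize $E$ are approximately triangles, and we assemble a triangle of almost optimal shape from three optimal ones.

\begin{lemma}\label{Lem:triangle}
We have $e(m)\geq\frac23m\sqrt{2c(1-c)m}-\frac m2$.
\end{lemma}

\begin{proof}
For $\nu\vdash m$, the number $E(\nu)+m/2$ is the integral of $(1-c)x+cy$ over the union of the unit squares $[i,i+1]\times[j,j+1]$ with $(i,j)\in\nu$. Among the regions of area $m$ in the positive quadrant, this integral is smallest on the triangle $(1-c)x+cy\leq s$, where $s^2=2c(1-c)m$. There it equals $\frac23sm$.
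\end{proof}

\begin{prop}\label{Prop:partitions}
For every $c\in(0,1)$ there are $\kappa>0$ and partitions $\la_k$ assembled from $\mu_k\vdash m_k$, such that $m_k\to\infty$, $m_{k+1}/m_k\to1$ and $\rho(\la_k,\mu_k)\geq\kappa\,m_k^{3/2}$ for large $k$.
\end{prop}

\begin{proof}
Fix positive integers $r$ and $s$. For each $j=1,\dots,k$ and each of the three pairs of clusters, take $s$ columns with $2rj$ entries from each cluster of the pair. Then $\la_k$ has $3s$ columns of length $4rj$ and $\mu_k$ has $2s$ columns of length $2rj$, for each $j$. In particular $m_k=2rs\,k(k+1)$.

The number $b(\nu)$ is the sum of $\binom l2$ over the column lengths $l$. The number $b(\nu')$ is the sum of the column lengths weighted by their positions. Up to $O(k^2)$, we get
\begin{align*}
b(\mu_k)&=2s\sum_j2r^2j^2=\tfrac43r^2sk^3~,&b(\mu_k')&=\sum_j(2s)^2(k-j)\,2rj=\tfrac43rs^2k^3~,\\
b(\la_k)&=3s\sum_j8r^2j^2=8r^2sk^3~,&b(\la_k')&=\sum_j(3s)^2(k-j)\,4rj=6rs^2k^3~.
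\end{align*}
Put $X=(1-c)r$ and $Y=cs$. With the same error term,
$$E(\mu_k)=\tfrac43(X+Y)\,rsk^3~,\qquad E(\la_k)=(8X+6Y)\,rsk^3~,$$
and Lemma \ref{Lem:triangle} gives $e(2m_k)+e(m_k)\geq\frac83(1+2\sqrt2)\sqrt{XY}\,rsk^3$. Substituting in \eqref{Eq:rho} yields
$$\rho(\la_k,\mu_k)\geq\tfrac13\left(8(1+2\sqrt2)\sqrt{XY}-16X-14Y\right)rsk^3-O(k^2)~.$$
Since $8(1+2\sqrt2)>30$, the bracket is positive when $X/Y$ is close enough to $1$. We achieve this by choosing $r/s$ close to $c/(1-c)$.
\end{proof}

\end{document}
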